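\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hL}{\widehat{\Lambda}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The length of chains in subcritical continuum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} Let $\ell$ be the length of the longest chain of balls issued from the unit ball in the Boolean model on $\R^d$ with random radius $R$. Gou\'er\'e and Th\'eret showed that, when $\E(R^{2d})$ is finite, $\ell$ has an exponential tail if and only if large annuli are crossed with vanishing probability. We remove every assumption on the radii: $\ell$ has an exponential tail if and only if large annuli are crossed with vanishing probability and $\int^\infty \log^+\E(R^{2d}\ind_{R\le r})\,\frac{dr}{r\log^2r}$ is finite. We also describe the tail of $\ell$ beyond this threshold. If $\P(R>r)\asymp r^{-a}$ with $d<a<2d$, then $-\log\P(\ell\ge n)$ is equivalent to $n^{\log_2(a/d)}$ times a positive periodic function of $\log_2 n$, which is not constant at low intensity.

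\section{Introduction}

\paragraph{The Boolean model.} Fix a dimension $d\ge2$, an intensity $\lambda>0$ and a probability measure $\nu$ on $(0,\infty)$. Throughout, $R$ has law $\nu$. Write $|\cdot|$ for the Lebesgue measure, $B(z,r)$ for the open Euclidean ball, $S(z,r)$ for its boundary and $S(r)=S(0,r)$. Given a Poisson process $\xi$ on $\R^d\times(0,\infty)$ with intensity $\lambda|\cdot|\otimes\nu$, the Boolean model is the random set
$$
\Sigma=\bigcup_{(z,r)\in\xi}B(z,r).
$$
We identify a point of $\xi$ with the corresponding ball. General references are \cite{MR} for the model and \cite{LP} for Poisson processes. The notation $u\asymp v$ means that $u/v$ stays between two positive constants for large values of the variable.

\paragraph{Percolation in the Boolean model.} Write $X\leftrightarrow Y$ when some path in $\Sigma$ goes from $X$ to $Y$. Let $\mathcal C$ be the component of the origin in $\Sigma$ and $\#\mathcal C$ its number of balls. A \emph{chain of length $n$} is a sequence of $n$ distinct balls of $\xi$, each of which meets the next one. It \emph{starts} in $X$ if its first ball meets $X$, and \emph{stops} in $X$ if its last ball does. Our object of study is
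$$
\ell=\sup\{n\ge 0:\text{ some chain of length $n$ starts in }B(0,1)\}.
$$
Let $\lambda_c$ be the critical intensity for the existence of an unbounded component, and set
$$
\hL=\{\lambda>0:\ \P(S(r)\leftrightarrow S(2r))\to0\text{ as }r\to\infty\},\qquad \widehat\lambda_c=\sup\hL\le\lambda_c .
$$
If $\E(R^d)=\infty$, then $\Sigma=\R^d$ and $\hL$ is empty. Otherwise $\hL=(0,\widehat\lambda_c)$ is not empty, by the work of Gou\'er\'e \cite{G} (see also \cite{GT}). The equality $\widehat\lambda_c=\lambda_c$ is classical for bounded radii \cite{MR}. It was obtained by Ahlberg, Tassion and Teixeira \cite{ATT} when $d=2$ and $\E(R^2)<\infty$, by Duminil-Copin, Raoufi and Tassion \cite{DRT} when $\E(R^{5d-3})<\infty$, and by Dembin and Tassion \cite{DT} for all Pareto laws with $\E(R^d)<\infty$, except at most countably many. In these cases, whatever we prove for $\lambda\in\hL$ holds for all $\lambda<\lambda_c$. We neither use nor study this equality.

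Our starting point is the main theorem of Gou\'er\'e and Th\'eret \cite{GT}.

\begin{theorem}[\cite{GT}]\label{t:GT} If $\E(R^{2d})<\infty$, then $\lambda\in\hL$ if and only if there are $A,B>0$ with
\begin{equation}\label{e:expo}
\P(\ell\ge n)\le Ae^{-Bn}\quad\text{for all }n\ge1 .
\end{equation}
Under the same assumption, these properties are also equivalent to the finiteness of any one of $\E(|\mathcal C|)$, $\E(\#\mathcal C)$ and $\E(\mathrm{diam}(\mathcal C)^d)$.
\end{theorem}

When $\E(R^{2d})=\infty$, the three expectations are infinite for every $\lambda$, see \cite{GT}. The moment assumption is thus optimal for the last sentence of the theorem. This does not decide the fate of \eqref{e:expo}, whose proof in \cite{GT} starts from $\E(|\mathcal C|)<\infty$. The later works quoted above deal with connection probabilities, and we know of no previous study of the tail of $\ell$ when $\E(R^{2d})=\infty$.

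We begin with a general upper bound.

\begin{theorem}\label{t:general} Let $f:[0,\infty)\to[0,\infty)$ be a concave increasing bijection such that
\begin{equation}\label{e:moment}
\E\Big(\exp f\big(2f^{-1}(\log^+R^d)\big)\Big)<\infty .
\end{equation}
Let $\lambda\in\hL$. Then there are $A,B>0$ such that, for all $n\ge1$ and $r>1$,
$$
\P(\ell\ge n)\le A\Big(r^de^{-f(Bn)}+\E(R^d\ind_{R\ge r})\Big).
$$
\end{theorem}

For $f(x)=x$, condition \eqref{e:moment} is $\E(R^{2d})<\infty$. For $f(x)=p\log(1+x)$, it is $\E(R^d)<\infty$, whatever $p>0$. The theorem therefore applies to every non-trivial model.

Our main result characterizes \eqref{e:expo}, with no assumption on $\nu$.

\begin{theorem}\label{t:main} For any $\lambda$ and any $\nu$, the two properties below are equivalent.
\begin{enumerate}
\item The bound \eqref{e:expo} holds for some $A,B>0$.
\item One has $\lambda\in\hL$ and
\begin{equation}\label{e:test}
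\int_2^\infty\frac{\log^+\E(R^{2d}\ind_{R\le r})}{r\,(\log r)^2}\,dr<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

For example, if $\P(R>r)\asymp r^{-2d}\exp\big(\log r/(\log\log r)^b\big)$ with $b>0$, then \eqref{e:test} holds exactly when $b>1$. So $\ell$ can have an exponential tail while $\E(\#\mathcal C)=\infty$. Under lower moments, the first equivalence of Theorem \ref{t:GT} survives with a stretched exponential.

\begin{corollary}\label{c:stretched} Suppose that $\E(R^a)<\infty$ for some $a\in(d,2d]$. Then the three properties below are equivalent.
\begin{enumerate}
\item $\lambda\in\hL$.
\item There are $A,B>0$ such that $\P(\ell\ge n)\le A\exp\big(-Bn^{\log_2(a/d)}\big)$ for all $n\ge1$.
\item All the moments of $\ell$ are finite.
\end{enumerate}
\end{corollary}

The exponent $\log_2(a/d)$ cannot be improved, as the next result shows.

\begin{theorem}\label{t:power} Suppose that $\P(R>r)\asymp r^{-a}$ with $d<a<2d$. Put $\alpha=a/d$ and $\gamma=\log_2\alpha$.
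\begin{enumerate}
\item For each $\lambda\in\hL$ there is a continuous function $\Psi_\lambda:(0,\infty)\to(0,\infty)$ such that $\Psi_\lambda(2x)=\alpha\Psi_\lambda(x)$ and
$$
-\log\P(\ell\ge n)\sim\Psi_\lambda(n)\quad\text{as }n\to\infty .
$$
In particular $-\log\P(\ell\ge n)\asymp n^\gamma$.
\item Let $U(n)=\sum_{k=0}^{n-1}(\alpha-1)^{\omega(k)}$, where $\omega(k)$ is the number of ones in the binary expansion of $k$. Uniformly over the integers $n\ge1$,
$$
\Psi_\lambda(n)\sim U(n)\log(1/\lambda)\quad\text{as }\lambda\to0 .
$$
\item If $\lambda$ is small enough, then $n^{-\gamma}\log\P(\ell\ge n)$ has no limit.
\end{enumerate}
\end{theorem}

We do not know whether the third item holds for all $\lambda\in\hL$. Finally, Theorem \ref{t:general} remains accurate for laws which have no moment beyond the $d$-th.

\begin{theorem}\label{t:heavy} Let $\lambda\in\hL$, $b>0$ and $0<\theta<1$.
\begin{enumerate}
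\item If $\P(R^d>v)\asymp v^{-1}e^{-b(\log v)^\theta}$, then $-\log\P(\ell\ge n)\sim b\,\big(b(1-\theta)\log_2n\big)^{\theta/(1-\theta)}$.
\item If $\P(R^d>v)\asymp v^{-1}(\log v)^{-1-b}$, then $\P(\ell\ge n)\asymp(\log n\,\log\log n)^{-b}$.
\end{enumerate}
\end{theorem}

The number $2$ in \eqref{e:moment} and in $\log_2(a/d)$ has a simple origin. A large ball meets many others, but a chain enters and leaves it only once. If a region of volume $v$ typically contains a chain of length $n$, a ball of volume of order $v$ joins two such chains, and one finds such a ball in a volume of order $1/\P(R^d>v)$. Our lower bounds iterate constructions of this kind.

For the upper bounds we follow \cite{GT} in selecting some balls of a chain and applying the Mecke formula and the BK inequality. There, every $p$-th ball is selected. Here the selection depends on the radii. We split the chain recursively at its largest ball, as in a Cartesian tree \cite{V}, and we stop splitting a piece once it is short for the size of the balls which enclose it. Theorem \ref{t:GT} is used only for bounded radii.

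Theorem \ref{t:general} is proven in Section \ref{s:general}, and Theorem \ref{t:main} and Corollary \ref{c:stretched} in Section \ref{s:main}. Sections \ref{s:power} and \ref{s:heavy} deal with Theorems \ref{t:power} and \ref{t:heavy}. The positive constants $c,C$ may change from line to line, whereas numbered constants are fixed.

\section{Proof of Theorem \ref{t:general}}\label{s:general}

\subsection{Preliminary results}

The \emph{height} of a ball of radius $r$ is $\log^+r^d$, and $H=\log^+R^d$. For $s\ge0$, a ball has height at most $s$ if and only if its radius is at most $e^{s/d}$. A chain \emph{joins} two sets if it starts in the first and stops in the second. We allow the empty chain: it starts in every set, and it joins two sets when they intersect.

We shall use the following inequality. Let $m\ge1$. For each $\mathbf x=((z_1,r_1),\dots,(z_m,r_m))$, let $\mathcal E_0(\mathbf x),\dots,\mathcal E_m(\mathbf x)$ be sets of finite sequences of balls, depending measurably on $\mathbf x$. Let $E$ be the event that one can find $\mathbf x\in\xi^m$ and a chain in each $\mathcal E_i(\mathbf x)$, in such a way that no point of $\xi$ is used twice. Then
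\begin{equation}\label{e:BK}
\P(E)\le\lambda^m\int\prod_{i=0}^m\P\big(\text{some chain belongs to }\mathcal E_i(\mathbf x)\big)\prod_{i=1}^m dz_i\,\nu(dr_i).
\end{equation}
This is the multivariate Mecke formula \cite[Theorem 4.4]{LP}, followed by the BK inequality for increasing events of a marked Poisson process \cite{vdB}. As in \cite{GT}, the latter is applied to chains with centers in a bounded box, which is then increased to $\R^d$.

\begin{lemma}\label{l:link} Let $\lambda_0\in\hL$. There is $K\ge1$ such that, for all $\lambda\le\lambda_0$ and $\rho\ge1$,
\begin{equation}\label{e:link}
\int_{\R^d}\P\big(\text{a chain with radii at most $\rho$ joins $B(0,\rho)$ and $B(z,\rho)$}\big)\,dz\le K\rho^d .
\end{equation}
\end{lemma}

\paragraph{Proof.} This is a standard Peierls argument. The integral is non-decreasing in $\lambda$ and $\rho$, so we may take $\lambda=\lambda_0$ and $\rho$ large. Call $w\in\Z^d$ open if the union of the balls of radius at most $\rho$ contains a path from $S(\rho w,d\rho)$ to $S(\rho w,2d\rho)$. This event depends only on the balls centered in $B(\rho w,(2d+1)\rho)$. Its probability $\delta(\rho)$ tends to $0$ because $\lambda\in\hL$.

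Suppose that $\|z\|\ge(4d+2)\rho$ and that the event in \eqref{e:link} occurs. The chain contains a path from $B(0,\rho)$ to $B(z,\rho)$, whose diameter exceeds $4d\rho$. Every $w$ such that this path meets $\rho w+[-\rho/2,\rho/2]^d$ is then open. Hence there is a self-avoiding path of $k=\lceil\|z\|/(2\sqrt d\rho)\rceil$ open sites, for the $\ell^\infty$ adjacency, starting in $\{-1,0,1\}^d$. There are at most $3^{dk}$ candidate paths. Each contains at least $ck$ sites with independent states, where $c=c(d)$. The integrand is thus at most $3^{dk}\delta(\rho)^{ck}$, which is at most $e^{-k}$ for $\rho$ large. Integration in $z$ gives \eqref{e:link}. \qed

\subsection{The main estimate}

All our upper bounds come from the next proposition.

\begin{prop}\label{p:key} Let $\lambda\in\hL$ and let $K\ge1$ satisfy \eqref{e:link} for all $\rho\ge1$. Let $\sigma\ge0$. Call a ball small if its height is less than $\sigma$, and large otherwise. Let $f:\{1,2,\dots\}\to[0,\infty)$ be non-decreasing and unbounded, with $f(1)\le\sigma$. Let $h:[\sigma,\infty)\to\R$ be measurable and let $p_1,p_2,\ldots\ge0$. Suppose that, for all $i,j\ge1$ and $s\ge\sigma$,
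\begin{gather}
f(i+j)\le h(s)+(f(i)-s)_++(f(j)-s)_+,\label{h:split}\\
\P\big(\text{a chain of $j$ small balls starts in }B(0,e^{s/d})\big)\le p_je^s.\label{h:run}
\end{gather}
Suppose also, with $J=\{j\ge1:f(j+1)>\sigma\}$, that
\begin{gather}
\sum_{j\in J}(8j)^dp_je^{f(j+1)}\le1,\label{h:small}\\
4K\lambda\,\E\big(e^{h(H)}\ind_{H\ge\sigma}\big)\le1.\label{h:large}
\end{gather}
Then there is $A$ such that, for all $k,n\ge1$,
$$
\P(\ell\ge n)\le Ae^{f(k)-f(k+n)}+A\,\E\big(e^H\ind_{H\ge f(k)}\big).
$$
\end{prop}

\paragraph{Proof.} \emph{Step 1: chains of small balls.} Put $q_0=4^d$ and $q_j=(8j)^dp_j$ for $j\ge1$. By \eqref{h:split}, $f(k+j)\le f(k)+f(j)+h(\sigma)$. As $J$ contains all large integers, \eqref{h:small} provides $A_0$ such that
\begin{equation}\label{e:first}
\sum_{j\ge0}q_je^{f(k+j)}\le A_0e^{f(k)}\quad\text{for all }k\ge1 .
\end{equation}
In particular, a chain of $n$ small balls starts in $B(0,1)$ with probability at most $e^\sigma q_n\le e^\sigma A_0e^{f(k)-f(k+n)}$.

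\medskip
\emph{Step 2: marking.} Consider now a chain of length $n$ which starts in $B(0,1)$ and contains a large ball. Suppose that $m\ge1$ of its large balls are marked, with heights $u_1,\dots,u_m$ in the order of the chain. The other balls form $m+1$ consecutive, possibly empty, chains $G_0,\dots,G_m$, which we call gaps. Let $j_i$ be the length of $G_i$. Define the \emph{size} $n_i$ and the \emph{ceiling} $\mu_i$ of $G_i$ by
$$
n_0=j_0+k,\quad n_i=j_i+1\ \ (i\ge1),\qquad \mu_0=u_1,\quad \mu_i=\min(u_i,u_{i+1})\ \ (0<i<m),\quad \mu_m=u_m .
$$
The sizes add up to $k+n$. Set
$$
W=\sum_{i=1}^m\big(h(u_i)-2u_i\big)+\sum_{i=0}^m\max(\mu_i,f(n_i)),
$$
and note that \eqref{h:split} can be written as
\begin{equation}\label{e:split2}
f(i+j)\le h(s)-2s+\max(s,f(i))+\max(s,f(j)).
\end{equation}

First mark one highest ball of the chain. Then no ball of a gap is higher than the ceiling of this gap, and \eqref{e:split2} gives
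\begin{equation}\label{e:W}
W\ge f(k+n).
\end{equation}
As long as some gap $G_i$ contains a large ball and satisfies $f(n_i)>\mu_i$, mark one highest ball of this gap. Its height $s$ lies in $[\sigma,\mu_i]$. The gap is replaced by two gaps of ceiling $s$, whose sizes add up to $n_i$. The other gaps keep their size and ceiling. So it remains true that no ball of a gap is higher than its ceiling, and $W$ does not decrease, by \eqref{e:split2}. Thus \eqref{e:W} still holds when the procedure ends.

At that time, call $G_i$ \emph{free} if $f(n_i)\le\mu_i$ and \emph{paid} otherwise. A paid gap contains only small balls. If $G_i$ is paid and $i\ge1$, then $f(j_i+1)>\sigma\ge f(1)$, so that $j_i\in J$.

\medskip
\emph{Step 3: $G_0$ is free.} In this case $u_1\ge f(k)$, and a chain with heights at most $u_1$ joins $B(0,1)$ and the first marked ball. By the Mecke formula and \eqref{e:link}, such a configuration exists with probability at most $K\lambda\E(e^H\ind_{H\ge f(k)})$.

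\medskip
\emph{Step 4: $G_0$ is paid.} The \emph{type} of the marked chain consists of $m$, of the set of indices of the paid gaps, and of the lengths of the paid gaps. For a given type, $W$ is a function of $u_1,\dots,u_m$.

Fix a type and apply \eqref{e:BK} to the marked balls and the gaps, restricting the radii to those for which all $u_i\ge\sigma$ and \eqref{e:W} holds. We ask of $G_0$ that it joins $B(0,1)$ and the first marked ball, of $G_m$ that it starts in the last one, and of any other gap that it joins its two neighbours. In addition, a free gap must have heights at most $\mu_i$, and a paid gap must consist of $j_i$ small balls. For fixed radii, integrate with respect to $z_1,z_2-z_1,\dots,z_m-z_{m-1}$. By stationarity the integral factorizes, and the factors are bounded as follows.
\begin{itemize}
\item A free gap with $0<i<m$ gives at most $Ke^{\max(u_i,u_{i+1})}=Ke^{u_i+u_{i+1}-\mu_i}$, by \eqref{e:link}.
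\item A paid gap with $0<i<m$ gives at most $q_{j_i}e^{u_i+u_{i+1}}$. Indeed, the probability is at most $p_{j_i}e^{\min(u_i,u_{i+1})}$ by \eqref{h:run}, and it vanishes unless $\|z_{i+1}-z_i\|\le4j_ie^{\max(u_i,u_{i+1})/d}$.
\item In the same way, $G_0$ gives at most $q_{j_0}e^{\sigma+u_1}$. When $j_0=0$, use $\|z_1\|\le2e^{u_1/d}$.
\item The gap $G_m$ gives at most $1\le Ke^{u_m-\mu_m}$ if it is free, and at most $q_{j_m}e^{u_m}$ if it is paid.
\end{itemize}
The product of these bounds is
$$
e^\sigma q_{j_0}\prod_{i=1}^me^{2u_i}\prod_{i\text{ free}}Ke^{-\mu_i}\prod_{i\ge1\text{ paid}}q_{j_i}.
$$
Multiplying by $e^{W-f(k+n)}\ge1$, we bound it by
$$
e^{\sigma-f(k+n)}\,q_{j_0}e^{f(k+j_0)}\prod_{i=1}^me^{h(u_i)}\prod_{i\text{ free}}K\prod_{i\ge1\text{ paid}}q_{j_i}e^{f(j_i+1)} .
$$
Now integrate over the radii and sum over the types. By \eqref{e:first}, \eqref{h:small} and \eqref{h:large}, the result is at most
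$$
e^\sigma A_0e^{f(k)-f(k+n)}\sum_{m\ge1}\Big((K+1)\lambda\,\E\big(e^{h(H)}\ind_{H\ge\sigma}\big)\Big)^m\le e^\sigma A_0e^{f(k)-f(k+n)} .
$$
Adding the bounds of Steps 1, 3 and 4 ends the proof. \qed

\paragraph{Proof of Theorem \ref{t:general}.} Let $h(s)=f(2f^{-1}(s))$, so that $\E(e^{h(H)})<\infty$. Fix $s\ge0$ and let $w=f^{-1}(s)$. For real $x,y\ge w$, concavity gives $f(x+y)-f(w+y)\le f(x)-s$ and $f(w+y)-f(2w)\le f(y)-s$. Add these inequalities, and use the monotonicity of $f$ when $x$ or $y$ is less than $w$. This yields
$$
f(x+y)\le h(s)+(f(x)-s)_++(f(y)-s)_+\quad\text{for all }x,y\ge0 .
$$
So $j\mapsto f(Bj)$ satisfies \eqref{h:split}, with the same $h$ for every $B>0$.

Choose $\sigma>0$ such that \eqref{h:large} holds and $\P(H<\sigma)>0$. The small balls form a Boolean model with bounded radii. It is contained in $\Sigma$, so its annulus crossing probabilities tend to $0$, and it satisfies \eqref{e:expo} by Theorem \ref{t:GT}. Covering $B(0,e^{s/d})$ with $Ce^s$ unit balls, we get \eqref{h:run} with $p_j=Ce^{-cj}$. Since $f(x)\le f(1)(1+x)$, dominated convergence shows that
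$$
\sum_{j\ge1}(8j)^dp_j\,e^{f(B(j+1))}\ind_{f(B(j+1))>\sigma}\to0\quad\text{as }B\to0 .
$$
Fix $B$ so small that this sum is at most $1$ and $f(B)\le\sigma$. Then Proposition \ref{p:key} applies to $j\mapsto f(Bj)$. Given $r>1$, use it with the least $k\ge1$ such that $f(Bk)\ge d\log r$. By subadditivity $f(Bk)\le d\log r+f(B)$, and the theorem follows. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Preliminary results}

For $s\ge0$, let $Q(s)$ be the open cube of volume $e^s$ centered at the origin. For real $x\ge0$, let $\pi(s,x)$ be the probability that $Q(s)$ contains all the balls of some chain of length at least $x-1$. Set
$$
\phi(s,x)=-\log\pi(s,x),\qquad T(s,x)=s+\phi(s,x),\qquad t(x)=\inf_{s\ge0}T(s,x).
$$
These functions take values in $[0,\infty]$ and are non-decreasing in $x$, and $\phi$ is non-increasing in $s$. For $x\le1$, we have $\phi(s,x)=t(x)=0$. One may think of $e^{t(x)}$ as the volume needed to find a chain of length $x-1$.

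\begin{lemma}\label{l:enlarge} Let $C_0=(d+1)\log2$. If $s'\ge s\ge0$, then $\phi(s',x)\le(T(s,x)-s')_++C_0$. In particular, $\phi(s',x)\le C_0$ whenever $s'>t(x)$.
\end{lemma}

\paragraph{Proof.} The cube $Q(s')$ contains at least $2^{-d}e^{s'-s}$ disjoint translates of $Q(s)$. By independence,
$$
\pi(s',x)\ge1-\exp\big(-2^{-d}e^{s'-T(s,x)}\big)\ge2^{-d-1}\min\big(1,e^{s'-T(s,x)}\big).
$$
For the second claim, choose $s$ with $T(s,x)<s'$ and note that $s\le T(s,x)$. \qed

\begin{lemma}\label{l:necklace} Fix $M\ge2$ and define $\eta(s)\in[0,\infty]$ by
$$
e^{-\eta(s)}=1-\exp\Big(-\lambda e^s\,\nu\big([2de^{s/d},2dMe^{s/d})\big)\Big).
$$
For all $s\ge0$, $m\ge1$ and $x_0,\dots,x_m\ge0$,
$$
\phi\big(s+d\log(m+1+4dM),\,x_0+\dots+x_m\big)\le m\,\eta(s)+\sum_{i=0}^m\phi(s,x_i).
$$
\end{lemma}

\paragraph{Proof.} Let $\rho=e^{s/d}$ and place $m+1$ adjacent translates $Q_0,\dots,Q_m$ of $Q(s)$ in a row. Ask that each $Q_i$ contains a chain $\Gamma_i$ of length at least $x_i-1$. For $i\ge1$, ask also that $Q_i$ contains the center of a ball $B_i$ of $\xi$ with radius in $[2d\rho,2dM\rho)$. These $2m+1$ events depend on disjoint parts of $\R^d\times(0,\infty)$, so they are independent. As $B_i$ contains $Q_{i-1}\cup Q_i$, the sequence $\Gamma_0,B_1,\Gamma_1,\dots,B_m,\Gamma_m$ is a chain. Its length is at least $\sum x_i-1$, and it lies in a deterministic cube of side $(m+1+4dM)\rho$. \qed

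\begin{lemma}\label{l:root} Suppose that $\E(R^d)<\infty$. There is $c>0$ such that, for all $s,x\ge0$,
$$
\P(\ell\ge x-1)\ge c\,e^{-T(s,x)}\qquad\text{and}\qquad\P(\ell\ge x)\ge c\,\pi(s,x)\,\E\big(R^d\ind_{R\ge de^{s/d}}\big).
$$
\end{lemma}

\paragraph{Proof.} For the first bound, cover $Q(s)$ with $Ce^s$ unit balls. For the second, note that a ball of radius $r\ge de^{s/d}$ centered in $B(0,r/2)$ contains $Q(s)$, so it can be put in front of any chain of $Q(s)$. The number of such balls is independent of the balls contained in $Q(s)$. It is a Poisson variable whose mean is a constant multiple of $\E(R^d\ind_{R\ge de^{s/d}})$, and this mean is bounded in $s$. \qed

\medskip
The last lemma adapts an argument of \cite{GT}.

\begin{lemma}\label{l:converse} If $\E(R^a)<\infty$ for some $a>d$ and all the moments of $\ell$ are finite, then $\lambda\in\hL$.
\end{lemma}

\paragraph{Proof.} Fix $\theta\in(d/a,1)$. The mean number of balls of radius at least $r^\theta$ which meet $B(0,2r)$ is at most $C\,\E((r^d+R^d)\ind_{R\ge r^\theta})$. This tends to $0$ as $r\to\infty$. If there is no such ball and $S(r)\leftrightarrow S(2r)$, then a chain of length at least $r^{1-\theta}/2$ starts in $B(0,r)$. This has probability at most $Cr^d\,\P(\ell\ge r^{1-\theta}/2)$, which also tends to $0$. \qed

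\medskip
In the rest of this section we write
$$
\psi(s)=\log^+\E\big(R^{2d}\ind_{H\le s}\big).
$$
This function is non-decreasing, and \eqref{e:test} means that $\int_1^\infty\psi(s)s^{-2}ds<\infty$. In that case $\psi(s)/s\le\int_s^\infty\psi(u)u^{-2}du\to0$. For $a<2d$ and $k\ge0$ we have $\E(R^a\ind_{k<H\le k+1})\le e^{\psi(k+1)-(2-a/d)k}$. Hence
\begin{equation}\label{e:lowermoments}
\eqref{e:test}\ \text{ implies }\ \E(R^a)<\infty\text{ for all }a\in(0,2d).
\end{equation}

\subsection{Proof of $2\implies1$}

Let $b(u)=\psi(2u+1)+2\log(2u)$ for $u\ge1$, and $b(u)=0$ for $u<1$. This function is non-decreasing and $\int_0^\infty b(u)u^{-2}du<\infty$. Set
$$
f(x)=x+x\int_x^\infty\frac{b(u)}{u^2}\,du .
$$
The function $f$ is locally Lipschitz, with derivative $1+\int_x^\infty(b(u)-b(x))u^{-2}du$ almost everywhere. This expression is non-increasing and at least $1$. So $f$ is a concave increasing bijection with $f(x)\ge x$. Moreover $f(x)\sim x$ at infinity, and
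$$
2f(x)-f(2x)=2x\int_x^{2x}\frac{b(u)}{u^2}\,du\ge b(x).
$$
For large $s$ we have $f^{-1}(s)\ge s/2$, and therefore
$$
h(s):=f(2f^{-1}(s))\le2s-b(s/2)=2s-\psi(s+1)-2\log s .
$$
It follows that $\E(e^{h(H)}\ind_{k<H\le k+1})\le k^{-2}$ for large $k$, so \eqref{e:moment} holds. By \eqref{e:lowermoments}, $\E(R^d\ind_{R\ge r})\le Cr^{-d/2}$. Theorem \ref{t:general} with $r^d=e^{Bn/2}$ then gives $\P(\ell\ge n)\le Ce^{-Bn/4}$. \qed

\subsection{Proof of $1\implies2$}

Assume \eqref{e:expo}. Then $\E(R^d)<\infty$, since otherwise infinitely many balls contain the origin and $\ell=\infty$ almost surely. By \eqref{e:lowermoments} and Lemma \ref{l:converse}, it is enough to prove \eqref{e:test}. Suppose that it fails.

\medskip
\emph{Step 1: choice of scales.} Take $M=2$ in Lemma \ref{l:necklace} and put $g(s)=s-\eta(s)\le s$. Since $\E(R^d)<\infty$, the argument of the exponential in the definition of $\eta$ is bounded. Hence
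$$
\E\big(R^{2d}\ind_{2de^{u/d}\le R<4de^{u/d}}\big)\le Ce^{g(u)}\quad\text{for all }u\ge0 .
$$
For $k\ge0$, let $g_k=\sup\{g(u)_+:2^k\le u<2^{k+1}\}$. Summing the last bound over the multiples $u\le2^k$ of $d\log2$, we get $\psi(2^k)\le C+k+g_0+\dots+g_k$. As \eqref{e:test} fails, $\sum2^{-k}\psi(2^k)=\infty$, and so $\sum2^{-k}g_k=\infty$.

The indices with $g_k<2\cdot2^{(k+1)/2}$ contribute a finite amount to this sum. For each other index, pick $u\in[2^k,2^{k+1})$ with $g(u)\ge g_k/2$. Keep only the even or only the odd indices, so that the sum still diverges, and discard finitely many terms. After relabelling, we obtain a sequence $(s_k)_{k\ge1}$, with $s_1$ as large as we wish, such that
$$
s_{k+1}\ge2s_k,\qquad g(s_k)\ge\sqrt{s_k},\qquad\sum_kg(s_k)/s_k=\infty .
$$
Let $\delta_k=g(s_k)/(8s_k)\le1/8$, $\beta_1=1/(2s_1)$ and $\beta_{k+1}=\beta_k/(1-\delta_k)$. Then $\beta_k\to\infty$.

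\medskip
\emph{Step 2: induction on the scales.} We claim that, if $s_1$ is large enough,
\begin{equation}\label{e:induction}
T(s_k,\beta_ku)\le u+C_0\quad\text{for all }k\ge1\text{ and }u\in[s_k,2s_k].
\end{equation}
For $k=1$ this holds because $\beta_1u\le1$. Assume it for $k$, and let $v\in[s_{k+1},2s_{k+1}]$. Write
$$
v/(1-\delta_k)=(m+1)u\quad\text{with $m\ge1$ an integer and }u\in[s_k,2s_k].
$$
Then $\beta_{k+1}v=(m+1)\beta_ku$. Let $s'=s_k+d\log(m+1+8d)$. With $y=s_{k+1}/s_k\ge2$, we have $m+1\le3y$, and $d\log(3y+8d)\le(y-1)s_k$ when $s_1$ is large. Thus $s'\le s_{k+1}$. By Lemma \ref{l:necklace} and the induction hypothesis,
\begin{align*}
T(s',\beta_{k+1}v)&\le s'+m\big(s_k-g(s_k)\big)+(m+1)(u-s_k+C_0)\\
&=(m+1)(u+C_0)+d\log(m+1+8d)-m\,g(s_k)\\
&\le(m+1)\big(u-g(s_k)/4\big)\ \le\ (m+1)u(1-\delta_k)=v .
\end{align*}
In the last line we used $m\ge(m+1)/2$, the fact that $g(s_k)\ge\sqrt{s_1}$ is large, and $u\le2s_k$. Lemma \ref{l:enlarge} now gives $\phi(s_{k+1},\beta_{k+1}v)\le v-s_{k+1}+C_0$, which is \eqref{e:induction} for $k+1$.

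\medskip
By \eqref{e:induction} and Lemma \ref{l:root}, $\P(\ell\ge\beta_ks_k-1)\ge ce^{-s_k}$ for all $k$. Since $\beta_k\to\infty$, this contradicts \eqref{e:expo}. \qed

\subsection{Proof of Corollary \ref{c:stretched}}

For $f(x)=x^{\log_2(a/d)}$ we have $f(2f^{-1}(s))=as/d$, so \eqref{e:moment} holds. Also $\E(R^d\ind_{R\ge r})\le Cr^{d-a}$. Theorem \ref{t:general} with $r^d=e^{f(Bn)/2}$ gives $1\implies2$. The implication $2\implies3$ is clear, and $3\implies1$ is Lemma \ref{l:converse}. \qed

\section{Proof of Theorem \ref{t:power}}\label{s:power}

The assumptions of Theorem \ref{t:power} are in force in this section. Thus $1<\alpha<2$, $\P(H\ge s)\asymp e^{-\alpha s}$ and $\E(e^H\ind_{H\ge s})\asymp e^{-(\alpha-1)s}$. Put $L=\log^+(1/\lambda)$. We first show that $t$ has a scaling limit, and then use this limit to choose $f$ in Proposition \ref{p:key}.

\subsection{The scaling limit of $t$}

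Choose $M$ such that $\nu([r,Mr))\ge cr^{-a}$ for all $r\ge1$. Then $\eta(s)\le(\alpha-1)s+L+C$, with $C$ independent of $\lambda$. By Lemma \ref{l:necklace} with $m=1$, there is $C_1=C_1(d,\nu)$ such that
\begin{equation}\label{e:join}
T(s+C_1,x+y)\le\alpha s+\phi(s,x)+\phi(s,y)+L+2C_1\quad\text{for all }s,x,y\ge0 .
\end{equation}
Let $\tau=(L+2C_0+2C_1)/(\alpha-1)$. Taking $y=x$ and $s\downarrow t(x)$, and using Lemma \ref{l:enlarge}, we find $t(2x)+\tau\le\alpha(t(x)+\tau)$. So $t$ is finite, $t(x)=O(x^\gamma)$, and $\alpha^{-k}(t(2^kx)+\tau)$ is non-increasing in $k$. The limit
$$
\Phi(x)=\lim_{k\to\infty}\alpha^{-k}t(2^kx)
$$
therefore exists. It is non-decreasing, and
\begin{equation}\label{e:Phi}
\Phi(2x)=\alpha\Phi(x),\qquad\Phi(x)\le t(x)+\tau .
\end{equation}

\begin{lemma}\label{l:graft} The function $\Phi$ is continuous, $t(x)=\Phi(x)+o(x^\gamma)$ as $x\to\infty$, and
\begin{equation}\label{e:graft}
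\Phi(x+y)\le\Phi(x)+(\alpha-1)\Phi(y)\quad\text{for all }x\ge y>0 .
\end{equation}
\end{lemma}

\paragraph{Proof.} Let $N$ be a large integer, so that $t(2N)<N$, and let $\Delta=C_2\log N$ for a large constant $C_2$. The constants implied by $O(\cdot)$ depend only on $d,\nu,\lambda$.

\medskip
\emph{Step 1: cutting a chain.} Let $n$ be an integer with $2\le n\le N$, and let $0\le s\le N$. Take a chain of length $n-1$ in $Q(s)$ and remove one highest ball. Its height lies in $[u,u+1)$ for some integer $u\in[0,s]$. Two chains of lengths $i-1$ and $j-1$ remain, where $i+j=n$. They lie in the cube of side $4Ne^{(u+1)/d}\le e^{(u+\Delta)/d}$ which has the same center as the removed ball. By \eqref{e:BK},
$$
\pi(s,n)\le\sum_{u=0}^{\lfloor s\rfloor}\ \sum_{i+j=n}C\lambda e^{s-\alpha u}\,\pi(u+\Delta,i)\,\pi(u+\Delta,j).
$$
There are at most $2N^2$ terms. If $C_2$ is large, we can thus find $u\in[0,s]$ and $i\ge j\ge1$ with $i+j=n$ and
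\begin{equation}\label{e:cut}
\alpha u+\phi(u+\Delta,i)+\phi(u+\Delta,j)\le T(s,n)+\Delta .
\end{equation}

\emph{Step 2: inserting a chain.} Fix an integer $m\in[1,N]$ and let $\theta=t(m)+1$, so that $\phi(s,m)\le C_0$ for $s\ge\theta$. We show by induction on $k\ge0$ that, for a suitable constant $C_3$,
\begin{equation}\label{e:insert}
\phi\big(s+(2k+1)\Delta,\,n+m\big)\le\phi(s,n)+(\alpha-1)\theta+C_3(k+1)^2\Delta
\end{equation}
for all $s\ge\theta$ and all integers $1\le n\le\min(2^k,N)$.

If $s>N$, the left side is at most $C_0$. If $n=1$, then \eqref{e:join} gives $\phi(\theta+C_1,m+1)\le(\alpha-1)\theta+O(1)$, which suffices. So let $k\ge1$, $n\ge2$ and $s\le N$, and take $u,i,j$ as in \eqref{e:cut}. By Lemma \ref{l:enlarge}, it is enough to find $s'\le s+(2k+1)\Delta$ such that
\begin{equation}\label{e:goal}
T(s',n+m)\le T(s,n)+(\alpha-1)\theta+C_3k^2\Delta+O(k\Delta),
\end{equation}
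where the implied constant does not depend on $C_3$.

Suppose first that $u+\Delta\ge\theta$. As $j\le2^{k-1}$, the induction hypothesis gives
$$
\phi(u+2k\Delta,j+m)\le\phi(u+\Delta,j)+(\alpha-1)\theta+C_3k^2\Delta .
$$
Apply \eqref{e:join} at scale $u+2k\Delta$ to $i$ and $j+m$, and use \eqref{e:cut}. We get \eqref{e:goal} with $s'=u+2k\Delta+C_1$.

Suppose next that $u+\Delta<\theta$. By \eqref{e:join} and \eqref{e:cut}, $T(u+\Delta+C_1,n)\le T(s,n)+O(\Delta)$. Since $T(s,n)\ge s\ge\theta$, Lemma \ref{l:enlarge} yields
$$
\phi(\theta+C_1,n)\le T(s,n)-\theta+O(\Delta).
$$
Apply \eqref{e:join} at scale $\theta+C_1$ to $n$ and $m$. We get \eqref{e:goal} with $s'=\theta+2C_1$. This proves \eqref{e:insert}.

\medskip
\emph{Step 3: passing to the limit.} Take $n=N$, $s=t(N)+1$ and $k=\lceil\log_2N\rceil$ in \eqref{e:insert}. This gives
$$
t(N+m)\le t(N)+(\alpha-1)t(m)+O(\log^3N)\quad\text{for }1\le m\le N .
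$$
Hence \eqref{e:graft} holds when $x$ and $y$ are dyadic rationals. Now let $x>0$ and $y=2^{-k}<x/2$. Choose a dyadic rational $x'$ with $x'<x<x'+y$. The oscillation of $\Phi$ on $[x',x'+y]$ is at most $(\alpha-1)\alpha^{-k}\Phi(1)$. So $\Phi$ is continuous, and \eqref{e:graft} extends to all $x\ge y>0$. Finally, the monotone functions $x\mapsto\alpha^{-k}t(2^kx)$ have a continuous limit, so they converge uniformly on $[1,2]$. This means that $t(x)=\Phi(x)+o(x^\gamma)$. \qed

\medskip
The next lemma turns an inequality like \eqref{e:graft} into \eqref{h:split}. For $D\in\R$ and $s\ge0$, let
$$
h_D(s)=D+\alpha s-2\log\Big(s+\frac2{\alpha-1}\Big).
$$
Summing over the events $\{k\le H<k+1\}$, we get $C_4=C_4(d,\nu)$ such that
\begin{equation}\label{e:hD}
\E\big(e^{h_D(H)}\big)\le C_4e^D .
\end{equation}

\begin{lemma}\label{l:admissible} Let $F$ satisfy $F(i+j)\le F(i)+(\alpha-1)F(j)$ for all integers $i\ge j\ge1$. Let $\kappa,w\ge0$ and $f(j)=F(j)+\kappa j^{\gamma/2}-w$. Suppose that $f\ge0$ and
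\begin{equation}\label{e:slack}
(\alpha-1)w+2\log\Big(f(j)+\frac2{\alpha-1}\Big)\le D+(\alpha-\sqrt\alpha)\kappa j^{\gamma/2}\quad\text{for all }j\ge1 .
\end{equation}
Then \eqref{h:split} holds with $h=h_D$ for all $i,j\ge1$ and $s\ge0$.
\end{lemma}

\paragraph{Proof.} The function $\chi(s)=h_D(s)-s$ is non-decreasing and $1$-Lipschitz on $[0,\infty)$. We may assume that $i\ge j$. By concavity, $(i+j)^{\gamma/2}-i^{\gamma/2}\le(\sqrt\alpha-1)j^{\gamma/2}$. Therefore
$$
f(i+j)-f(i)\le(\alpha-1)(f(j)+w)-(\alpha-\sqrt\alpha)\kappa j^{\gamma/2}\le\chi(f(j))\le\chi(s)+(f(j)-s)_+ .
$$
Add the inequality $f(i)\le s+(f(i)-s)_+$. \qed

\subsection{Proof of Item 1}

Set $\Psi_\lambda=(\alpha-1)\Phi$. The second bound of Lemma \ref{l:root} with $s=t(n)+1$, together with Lemma \ref{l:graft}, gives
\begin{equation}\label{e:powerlower}
-\log\P(\ell\ge n)\le(\alpha-1)t(n)+C=\Psi_\lambda(n)+o(n^\gamma).
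\end{equation}
For $f(x)=x^\gamma+x^{\gamma/2}$ we have $f(2f^{-1}(s))=\alpha s-(\alpha-\sqrt\alpha+o(1))\sqrt s$, so \eqref{e:moment} holds. Theorem \ref{t:general} with $r^d=e^{f(Bn)/2}$ yields $\P(\ell\ge n)\le Ce^{-cn^\gamma}$. By \eqref{e:powerlower} and the scaling relation in \eqref{e:Phi}, it follows that $\Phi(x)\ge cx^\gamma$ for all $x>0$.

It remains to reverse \eqref{e:powerlower}. Fix $\epsilon\in(0,1)$ and now let $f(j)=(1-\epsilon)\Phi(j)+j^{\gamma/2}$. By \eqref{e:graft} and Lemma \ref{l:admissible}, with $\kappa=1$, $w=0$ and $D$ large, \eqref{h:split} holds with $h=h_D$.

If $s\ge\sigma$, a chain of $j$ small balls starting in $B(0,e^{s/d})$ lies in $Q(s+d\log(6j))$. Moreover $\pi(s',x)\le e^{s'-t(x)}\le e^{s'+\tau-\Phi(x)}$ for all $s'\ge0$. So, whatever $\sigma$, \eqref{h:run} holds with
$$
p_j=(6j)^de^{\tau-\Phi(j+1)} .
$$
The series $\sum_{j\ge1}(8j)^dp_je^{f(j+1)}$ converges because $\Phi(x)\ge cx^\gamma$. In view of \eqref{e:hD}, we can thus choose $\sigma\ge f(1)$ so large that \eqref{h:small} and \eqref{h:large} hold. Proposition \ref{p:key} with $k=n$ gives
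$$
\P(\ell\ge n)\le Ce^{f(n)-f(2n)}+Ce^{-(\alpha-1)f(n)}\le Ce^{-(1-\epsilon)\Psi_\lambda(n)} .
$$
As $\epsilon$ is arbitrary, Item 1 follows. \qed

\subsection{Proof of Items 2 and 3}

Write $q=\alpha-1\in(0,1)$, $n^+=\lceil n/2\rceil$, $n^-=\lfloor n/2\rfloor$ and $U(0)=0$. Separating even and odd $k$ in the definition of $U$, we get
\begin{equation}\label{e:U}
U(n)=U(n^+)+qU(n^-),\qquad\text{in particular }U(2n)=\alpha U(n).
\end{equation}
Such divide-and-conquer recurrences, their solution by digit sums and the resulting oscillations are classical; see \cite{HJT} and the references there. We include a proof of the one inequality we need.

\begin{lemma}\label{l:U} If $i\ge j\ge0$, then $U(i+j)\le U(i)+qU(j)$.
\end{lemma}

\paragraph{Proof.} There is equality if $j=0$ or $j=i$. Let $i>j\ge1$ and use induction on $i+j$. If $i$ or $j$ is even, then
$$
U(i+j)=U(i^++j^+)+qU(i^-+j^-)\le U(i)+q\big(U(j^+)+qU(j^-)\big)=U(i)+qU(j).
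$$
If both are odd, then $i^-\ge j^+$ and
$$
U(i+j)=U(i^++j^-)+qU(i^-+j^+)\le U(i)+q\big(U(j^-)+qU(j^+)\big).
$$
The last bracket is at most $U(j)$, because $q<1$ and $U(j^-)\le U(j^+)$. \qed

\paragraph{Proof of Item 2.} By \eqref{e:Phi}, $\Psi_\lambda(1)\le L+2C_0+2C_1$. By \eqref{e:graft}, \eqref{e:U} and induction on $n$,
\begin{equation}\label{e:Psiupper}
\Psi_\lambda(n)\le(L+2C_0+2C_1)\,U(n).
\end{equation}
For the lower bound, fix $\epsilon\in(0,1)$ and $\lambda_0\in\hL\cap(0,1)$, and take $K$ from Lemma \ref{l:link}. For $\lambda\le\lambda_0$, let
$$
w=L/q,\qquad f(j)=(1-\epsilon)wU(j)+\epsilon wj^{\gamma/2}-w,\qquad D=L-\log(4KC_4).
$$
Then $f$ is non-decreasing and unbounded, $f(1)=0$ and $f(j)\le wj$. Condition \eqref{e:slack}, with $\kappa=\epsilon w$, follows from
$$
\log(4KC_4)+2\log(wj+2/q)\le(\alpha-\sqrt\alpha)\,\epsilon wj^{\gamma/2}.
$$
This holds for all $j\ge1$ once $\lambda$ is small enough. By Lemmas \ref{l:U} and \ref{l:admissible}, \eqref{h:split} then holds with $h=h_D$.

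Take $\sigma=0$. No ball is small, so \eqref{h:run} and \eqref{h:small} hold with $p_j=0$. Condition \eqref{h:large} follows from \eqref{e:hD} and the choice of $D$. Proposition \ref{p:key} with $k=n$ gives
$$
\P(\ell\ge n)\le Ce^{f(n)-f(2n)}+Ce^{-qf(n)}\le Ce^{-(1-\epsilon)LU(n)},
$$
where $C$ may depend on $\lambda$ but not on $n$. Replace $n$ by $2^kn$, take logarithms, divide by $\alpha^k$ and let $k\to\infty$. By Item 1 we obtain $\Psi_\lambda(n)\ge(1-\epsilon)LU(n)$ for all $n\ge1$. With \eqref{e:Psiupper}, this proves Item 2. \qed

\paragraph{Proof of Item 3.} The sequence $-n^{-\gamma}\log\P(\ell\ge n)$ tends to $\Psi_\lambda(1)$ along $n=2^k$, and to $3^{-\gamma}\Psi_\lambda(3)$ along $n=3\cdot2^k$. By Item 2, $\Psi_\lambda(3)/\Psi_\lambda(1)$ tends to $U(3)=2\cdot2^\gamma-1$ as $\lambda\to0$. This number exceeds $3^\gamma$ by strict concavity of $x\mapsto x^\gamma$. \qed

\section{Proof of Theorem \ref{t:heavy}}\label{s:heavy}

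We have $\P(H>s)\asymp e^{-s-\zeta(s)}$, where $\zeta(s)=bs^\theta$ in Case 1 and $\zeta(s)=(1+b)\log(1+s)$ in Case 2. Integrating this tail, we get
\begin{equation}\label{e:tail}
\E\big(R^d\ind_{R^d\ge e^s}\big)=e^{-(b+o(1))s^\theta}\ \text{ in Case 1},\qquad\E\big(R^d\ind_{R^d\ge e^s}\big)\asymp s^{-b}\ \text{ in Case 2}.
\end{equation}

\paragraph{Lower bounds on $\P(\ell\ge n)$.} The function $\zeta$ is non-decreasing and $\zeta(s+1)-\zeta(s)$ is bounded. Hence $\eta(s)\le\zeta(s)+C$ if $M$ is large. Lemma \ref{l:necklace} with $m=1$ and $s\downarrow t(x)$, together with Lemma \ref{l:enlarge}, gives a constant $C_5>0$ such that
$$
t(2x)\le t(x)+\zeta(t(x))+C_5 .
$$
So $t(2^k)\le y_k$, where $y_0=0$ and $y_{k+1}=y_k+\zeta(y_k)+C_5$. In Case 1, the increments of $y_k^{1-\theta}$ tend to $b(1-\theta)$, so $y_k\sim(b(1-\theta)k)^{1/(1-\theta)}$. In Case 2, the increments of $y_k/\log y_k$ tend to $1+b$, so $y_k\sim(1+b)k\log k$. The required lower bounds follow from \eqref{e:tail} and the second bound of Lemma \ref{l:root}, with $s=y_{\lceil\log_2n\rceil}+1$.

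\paragraph{Upper bounds on $\P(\ell\ge n)$.} Fix $b'\in(0,b)$ and $\epsilon\in(0,1)$. For $x\ge x_0$, let
$$
f(x)=\big(b'(1-\theta)\log_2x\big)^{1/(1-\theta)}\ \text{ in Case 1},\qquad f(x)=b'\log_2x\,\log\log_2x\ \text{ in Case 2},
$$
and let $f$ be linear on $[0,x_0]$. For large $x_0$ this is a concave increasing bijection of $[0,\infty)$, because both expressions are eventually concave and satisfy $xf'(x)/f(x)\to0$.

As $x\to\infty$, the difference $f(2x)-f(x)$ is equivalent to $b'f(x)^\theta$ in Case 1 and to $b'\log f(x)$ in Case 2. Thus $f(2f^{-1}(s))-s$ is equivalent to $b's^\theta$, respectively to $b'\log s$. Since $b'<b$, condition \eqref{e:moment} holds.

Apply Theorem \ref{t:general} with $r^d=e^{(1-\epsilon)f(n)}$. As $f(Bn)\sim f(n)$, the first term is $e^{-(\epsilon+o(1))f(n)}$. By \eqref{e:tail}, it is negligible compared with the second. In Case 2 we get $\P(\ell\ge n)\le Cf(n)^{-b}$, as required. In Case 1 we get
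$$
-\log\P(\ell\ge n)\ge(b+o(1))(1-\epsilon)^\theta f(n)^\theta,
$$
and we conclude by letting $\epsilon\to0$ and $b'\to b$. \qed

\end{document}
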